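\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Cons}[Lem]{Construction}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\N}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Jb}{\overline{\mathcal J}^{\sigma}_{\mu}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\atrop}{\alpha^{\mathrm{trop}}}
\DeclareMathOperator{\Spec}{Spec}
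\DeclareMathOperator{\dv}{div}

\title{Abel maps for nodal curves via an explicit Cartier divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu, Andria and Pacini proved that a unimodular triangulation compatible with the tropical Abel map resolves the Abel map of a regular smoothing of a nodal curve. We give a short direct proof. We lift a tropical linear equivalence, term by term, to a Cartier divisor on the original family of curves, and obtain a formula for the quasistable sheaf. The proof applies to all compatible rational subdivisions and allows singular components. We also recover the Abel maps of degree one.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{History and motivation}

When a smooth curve degenerates to a nodal one, its Abel maps become rational maps to a compactified Jacobian, and one wants to resolve them explicitly. Irreducible curves were studied in \cite{AK}, degrees one and two in \cite{CE} and \cite{CEP}, and curves with two components in \cite{ACP}. Abreu, Andria and Pacini \cite{AAP} then found a criterion valid in every degree: a toric blowup resolves the Abel map if the corresponding unimodular triangulation is compatible with the tropical Abel map.

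Their proof has two layers. They develop a theory of organized divisors on tropical curves and deduce two families of inequalities from it. These are the hypotheses of \cite[Theorem 4.2]{ACP}, which is proved by desingularizing the family of curves, computing degrees on the resulting chains of rational curves, and pushing forward an invertible sheaf. The purpose of this paper is to remove both layers.

The closest other work concerns the universal Abel map. Twisting by a tropical function whose values are characters of the base is an idea of \cite{Ho} and \cite{MaW}. Abreu and Pacini \cite{AP2} combine it with quasistability, and establish the required properties of their sheaves through a study of binomial ideals. In \cite{HMPPS} the twist is an invertible sheaf on a logarithmic modification of the curve. In these works the marked points avoid the nodes, whereas here they run into the nodes. The logarithmic Picard group \cite{MoW} offers a general framework for such statements, once compactified Jacobians are identified with its subdivisions (see the introduction of \cite{MMUV}). We keep the idea of twisting, but we never modify the curve and we need no logarithmic geometry.

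\subsection{The results}

Let $\C\to B=\Spec k[[t]]$ be a smoothing of a nodal curve $C$, with a section $\sigma$ through the smooth locus. Let $\cL$ be an invertible sheaf on $\C$, let $\mu$ be a polarization of the same degree, and let $\Jb$ be the compactified Jacobian of Esteves. We consider the Abel map
\[
\alpha^d_\cL\colon \C^d\dashrightarrow\Jb,\qquad (Q_1,\dots,Q_d)\longmapsto \cL(d\sigma-Q_1-\dots-Q_d).
\]
At a tuple of nodes $\N\in\C^d$, the completion of $\C^d$ is the local toric variety $\widehat U_\cH$ of the hypercube $\cH=[0,1]^d$. A subdivision of $\cH$ is \emph{compatible} if the tropical Abel map sends the relative interior of each of its polytopes into one open cell of the tropical Jacobian. The following is Theorem \ref{thm:main}.

\begin{thmA}
Let $\beta\colon T\to\widehat U_\cH$ be the toric blowup given by a compatible subdivision of $\cH$ into rational polytopes. Then the rational map
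\[
T\xrightarrow{\ \beta\ }\widehat U_\cH\cong\Spec\widehat\cO_{\C^d,\N}\overset{\alpha^d_\cL}{\dashrightarrow}\Jb
\]
is a morphism.
\end{thmA}

The main theorem of \cite{AAP}, also called Theorem A there, is the case in which the components of $C$ are smooth and the subdivision is a unimodular triangulation.

Here is the idea. On an edge with coordinate $r$, a tropical rational function has the form on the left below. Near the corresponding node $xy=t$ we lift it to the function on the right, where $\chi^a$ denotes a monomial on $T$:
\[
f+mr+\sum_j\epsilon_j\min(r,a_j)\qquad\rightsquigarrow\qquad \chi^f\,x^m\prod_j(x-\chi^{a_j})^{\epsilon_j}.
\]
This is the classical rule for the valuation of a rational function on an annulus, read backwards. Neither side depends on the order of the points $a_j$ along the edge. So there is no need to rearrange the points, or to separate them by blowing up the curve. The lifts are the local equations of a Cartier divisor $Z$, and the quasistable sheaf is
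\[
\cL(d\sigma)\otimes\cO(Z)\otimes\I_P,
\]
where $P$ is a disjoint union of sections through nodes. As for the Abel map of \cite{AK}, flatness is automatic. Compatibility is needed only to ensure that the coordinates of these sections are regular functions, which we check by computing modulo $\Z$ along a spanning tree.

The proof consists of Lemmas \ref{lem:qs} and \ref{lem:affine} and Proposition \ref{prop:lift}. Besides textbook facts, it uses only the basic properties of $\Jb$ recalled in Section \ref{sec:jac}. It also gives a quick proof of the application in \cite{AAP} to degree one (Theorems \ref{thm:one} and \ref{thm:inj}).

\begin{thmB}
The map $\alpha^1_\cL\colon\C\to\Jb$ is a morphism for all $\mu$ and $\cL$. It is injective if $C$ has no separating node and $C\not\cong\mathbb P^1$.
\end{thmB}

In \cite{AAP} injectivity is stated for biconnected dual graphs, a hypothesis used there in the form that every cut has at least two edges. We assume this directly, and we exclude $\mathbb P^1$, whose Jacobian is a point.

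\section{Background in algebraic geometry}

\subsection{Jacobians of nodal curves}\label{sec:jac}

Let $k$ be algebraically closed and let $C$ be a connected projective nodal curve over $k$. A \emph{smoothing} of $C$ is a flat projective family $\C\to B$ with regular total space, smooth generic fiber and special fiber $C$. We write $\C_S=\C\times_BS$ for a $B$-scheme $S$.

Let $\Gamma$ be the dual graph of $C$, with vertex set $V$ and edge set $E$. Loops are allowed. We denote the components by $C_v$ and the nodes by $N_e$, and we let $v_0$ be the vertex with $\sigma(0)\in C_{v_0}$. For $W\subset V$, put $C_W=\bigcup_{v\in W}C_v$, and let $\delta_W$ be the number of edges between $W$ and $W^c$. A function on $V$ is extended to subsets by summation. The polarization is a function $\mu\colon V\to\mathbb Q$ with $\mu(V)=\deg\cL|_C$.

Let $I$ be a torsion-free rank-$1$ sheaf on $C$ of degree $\mu(V)$, and let $I_W$ be $I|_{C_W}$ modulo torsion. Then $I$ is \emph{quasistable} if, for every nonempty $W\subsetneq V$, the number
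\[
b_I(W)=\deg I_W-\mu(W)+\delta_W/2
\]
is nonnegative, and is positive when $v_0\in W$.

Quasistable sheaves are simple, quasistability is an open condition, and the quasistable sheaves on the fibers of $\C/B$ are parametrized by a proper $B$-scheme $\Jb$; see \cite{Es}, in particular Theorems A and B and Proposition 34. Thus, if $S$ is a local Noetherian $B$-scheme, an $S$-flat coherent sheaf on $\C_S$ with torsion-free rank-$1$ fibers and quasistable closed fiber defines a morphism $S\to\Jb$.

\subsection{Abel maps for nodal curves}

Let $\C^d$ be the $d$-fold fiber product over $B$. Over any $\C^d$-scheme $S$, the family $\C_S$ has tautological sections $Q_1,\dots,Q_d$. Where $t\neq0$, the map $\alpha^d_\cL$ is given by the invertible sheaf $\cL(d\sigma-\sum Q_i)$. We omit pullbacks from the notation.

Orient each edge $e$, say from $e^-$ to $e^+$. At $N_e$ fix \'etale coordinates $x,y$ on $\C$ with $xy=t$, such that the branch $\{y=0\}$ lies on $C_{e^-}$ and the branch $\{x=0\}$ lies on $C_{e^+}$. Fix edges $e_1,\dots,e_d$, not necessarily distinct, and put $\N=(N_{e_1},\dots,N_{e_d})$. If $x_i,y_i$ are the coordinates of $Q_i$, then
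\[
\widehat\cO_{\C^d,\N}=k[[t,x_1,y_1,\dots,x_d,y_d]]/(x_1y_1-t,\dots,x_dy_d-t).
\]

\subsection{Toric varieties}\label{sec:toric}

Let $M$ be the group of affine functions on $\R^d$ with integer coefficients. For $a=a_0+a_1z_1+\dots+a_dz_d\in M$ put
\[
\chi^a=t^{a_0}x_1^{a_1}\cdots x_d^{a_d},\qquad\text{so that}\qquad \chi^1=t,\quad \chi^{z_i}=x_i,\quad\chi^{1-z_i}=y_i.
\]
These are the characters of the affine toric variety $U_\cH$ of the cone over $\cH=[0,1]^d$. They identify $\widehat U_\cH$, the spectrum of the completed local ring of $U_\cH$ at its fixed point, with $\Spec\widehat\cO_{\C^d,\N}$.

A \emph{subdivision} $\Sigma$ of $\cH$ is a finite complex of rational polytopes with union $\cH$. The cones over its polytopes define a toric variety $U_\Sigma$, proper and birational over $U_\cH$. The \emph{toric blowup} is
\[
\beta\colon T=\widehat U_\cH\times_{U_\cH}U_\Sigma\longrightarrow\widehat U_\cH.
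\]
Other choices of the coordinates multiply $x_i,y_i$ by units and give the same blowup. The morphism $T\to U_\Sigma$ is regular, because $U_\cH$ is excellent. Hence $T$ is normal \cite[\S32]{Mat}, and $\{t\ne0\}$ is dense in $T$. As $\beta$ is an isomorphism on this open set, $T$ is integral.

Let $\xi$ be a closed point of $T$. Since $\beta$ is proper, $\xi$ lies over $\N$ and has residue field $k$. Its image in $U_\Sigma$ lies in the orbit of a polytope $\Delta\in\Sigma$, whose relative interior $\Delta^\circ$ is contained in $(0,1)^d$. By the description of the orbits in \cite[\S3.1]{Fu}, for $a\in M$ we have
\begin{equation}\label{eq:orbit}
\chi^a\in\cO_{T,\xi}^*\ \text{ if $a=0$ on $\Delta^\circ$},\qquad\quad \chi^a\in\m_\xi\ \text{ if $a>0$ on $\Delta^\circ$}.
\end{equation}

\section{Graphs and tropical curves}

\subsection{Quasistability on graphs}

A \emph{pseudo-divisor} is a pair $(\E,D)$ with $\E\subset E$ and $D\colon V\to\Z$, such that $D(V)-|\E|=\mu(V)$. Let $\E_W$ be the set of edges of $\E$ having at least one end in $W$. The pair is \emph{quasistable} if, for every nonempty $W\subsetneq V$, the number
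\[
b_{\E,D}(W)=D(W)-|\E_W|-\mu(W)+\delta_W/2
\]
is nonnegative, and is positive when $v_0\in W$. (In \cite{AAP} one inserts a vertex with coefficient $-1$ in each edge of $\E$ and tests all sets of vertices of the new graph. This is the same condition: among the sets meeting $V$ in $W$, the minimum is attained by adding to $W$ the adjacent new vertices, and it equals $b_{\E,D}(W)$.)

A sheaf on $C$ has \emph{type} $(\E,D)$ if it is isomorphic to $L\otimes I_\E$, where $L$ is invertible of multidegree $D$ and $I_\E$ is the ideal of the reduced set $\{N_e: e\in\E\}$.

\begin{Lem}\label{lem:qs}
Let $(\E,D)$ be a quasistable pseudo-divisor. Then
\begin{enumerate}
\item $\Gamma$ has a spanning tree disjoint from $\E$;
\item every sheaf of type $(\E,D)$ is quasistable.
\end{enumerate}
\end{Lem}

\begin{proof}
Both facts are known (see \cite{AP1}), and we include the argument. If (1) fails, there is a nonempty $W\subsetneq V$ such that all edges between $W$ and $W^c$ are in $\E$. Then $|\E_W|+|\E_{W^c}|=|\E|+\delta_W$, so $b_{\E,D}(W)+b_{\E,D}(W^c)=0$. This is impossible, as one term is positive and the other is nonnegative.

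For (2), the sheaf $I=L\otimes I_\E$ is torsion-free of rank $1$ and degree $\mu(V)$. The sheaf $I_W$ is the image of $I$ in $L|_{C_W}$, which has colength $|\E_W|$. Hence $b_I=b_{\E,D}$.
\end{proof}

\subsection{Tropical curves}

Let $X$ be the metric graph obtained by giving each edge of $\Gamma$ length $1$. Let $p_{e,r}$ be the point at distance $r$ from $e^-$ along $e$. A \emph{rational function} on $X$ is a continuous piecewise linear function $\phi$ with integer slopes. The coefficient of $\dv(\phi)$ at a point is the sum of the incoming slopes there. Brackets denote classes of divisors modulo those of the form $\dv(\phi)$.

The \emph{open cell} of the tropical Jacobian indexed by a quasistable $(\E,D)$ is
\[
\cP^\circ_{\E,D}=\Big\{\Big[D-\sum_{e\in\E}p_{e,\gamma_e}\Big]\ :\ 0<\gamma_e<1\Big\}.
\]
Every class of degree $\mu(V)$ lies in an open cell \cite[Theorem 5.6]{AP1}. We use this fact only for Theorem B.

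\section{The tropical Abel map}

Let $D^\dagger$ be the multidegree of $\cL(d\sigma)$. On the hypercube $\cH=e_1\times\dots\times e_d\subset X^d$, the tropical Abel map is
\[
\atrop(z)=\Big[D^\dagger-\sum_{i=1}^dp_{e_i,z_i}\Big].
\]

\begin{Def}
A subdivision $\Sigma$ of $\cH$ is \emph{compatible with the tropical Abel map} if, for each $\Delta\in\Sigma$, the set $\atrop(\Delta^\circ)$ is contained in an open cell.
\end{Def}

\begin{Cons}\label{cons}
Let $w\in(0,1)^d$ be a point with $\atrop(w)\in\cP^\circ_{\E,D}$. Choose numbers $\gamma_e\in(0,1)$ for $e\in\E$, and a rational function $\phi$ with $\phi(v_0)=0$, such that
\begin{equation}\label{eq:div}
\dv(\phi)=D^\dagger-D+\sum_{e\in\E}p_{e,\gamma_e}-\sum_{i=1}^dp_{e_i,w_i}.
\end{equation}
Put $\gamma_e=0$ for $e\notin\E$. For $0<a<1$, the function $r\mapsto\min(r,a)$ has divisor $p_{e,a}$ on the interior of $e$. Hence there are integers $m_e$ such that
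\begin{equation}\label{eq:phi}
\phi(p_{e,r})=\phi(e^-)+m_er+\min(r,\gamma_e)-\sum_{i:\,e_i=e}\min(r,w_i).
\end{equation}
The slope of \eqref{eq:phi} is $m_e$ near $r=1$ and $m_e+n_e$ near $r=0$, where
\[
n_e=|\E\cap\{e\}|-|\{i:e_i=e\}|.
\]
So at a vertex $v$, equation \eqref{eq:div} reads
\begin{equation}\label{eq:deg}
D(v)-D^\dagger(v)=\sum_{e^-=v}(m_e+n_e)-\sum_{e^+=v}m_e.
\end{equation}

By Lemma \ref{lem:qs} we can fix a spanning tree $\Theta$ disjoint from $\E$. Define $f_v,c_e\in M$ by the system
\begin{equation}\label{eq:system}
f_{v_0}=0,\qquad c_e=0\quad(e\in\Theta),\qquad f_{e^+}=f_{e^-}+m_e+c_e-\sum_{i:\,e_i=e}z_i\quad(e\in E).
\end{equation}
A system of this shape has exactly one solution in any abelian group: the edges of $\Theta$ determine the $f_v$, and then each remaining edge determines its $c_e$. By \eqref{eq:phi} with $r=1$, the numbers $\phi(v),\gamma_e$ solve the system at $z=w$. Therefore
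\[
c_e(w)=\gamma_e\qquad\text{for all }e\in E.
\]
\end{Cons}

\begin{Lem}\label{lem:affine}
Let $\Omega\subset(0,1)^d$ be a connected set containing $w$, with $\atrop(\Omega)\subset\cP^\circ_{\E,D}$. Then on $\Omega$ we have $c_e=0$ for $e\notin\E$, and $0<c_e<1$ for $e\in\E$.
\end{Lem}

\begin{proof}
Let $w'\in\Omega$, and choose $\phi',\gamma'_e,m'_e$ for $w'$ as above. Since $m'_e-m_e\in\Z$, the numbers $\phi'(v),\gamma'_e$ solve \eqref{eq:system} at $z=w'$ in the group $\R/\Z$. By uniqueness, $c_e(w')\equiv\gamma'_e\pmod\Z$. Thus $c_e(\Omega)$ consists of integers if $e\notin\E$, and contains no integer if $e\in\E$. As $c_e(\Omega)$ is connected and contains $\gamma_e$, the result follows.
\end{proof}

\begin{Rem}
It makes no difference whether compatibility is required for all polytopes or only for the maximal ones. Indeed, suppose the lemma applies to $\Omega=\Delta^\circ$, and let $z\in\Delta$. Replacing $\phi(e^-),\gamma_e,w_i$ in \eqref{eq:phi} by $f_{e^-}(z),c_e(z),z_i$ gives a rational function, whose divisor shows that $\atrop(z)=[D-\sum_{e\in\E}p_{e,c_e(z)}]$. On the relative interior of a face of $\Delta$, each $c_e$ is identically $0$, identically $1$, or strictly between $0$ and $1$. Moving the point on $e$ to an end $v$ replaces $(\E,D)$ by $(\E\setminus\{e\},D-v)$, and this decreases no $b_{\E,D}(W)$. So the relative interior of the face maps into an open cell.
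\end{Rem}

\section{Abel maps of smoothings}

\subsection{The geometric and the tropical Abel map}

We now lift \eqref{eq:phi} to the family of curves. We keep the data of Construction \ref{cons}.

\begin{Prop}\label{prop:lift}
Let $\beta\colon T\to\C^d$ be a morphism from a normal integral Noetherian scheme on which $t$ is not identically zero. Let $\xi\in T$ be a point over $\N$ with residue field $k$, and let $(A,\m)$ be the henselization of $\cO_{T,\xi}$. Assume that
\begin{equation}\label{eq:hyp}
\chi^{c_e}\in A^*\ \text{ for }e\notin\E,\qquad\quad\chi^{c_e},\ \chi^{1-c_e}\in\m\ \text{ for }e\in\E.
\end{equation}
Then $\alpha^d_\cL\circ\beta$ is defined at $\xi$, and its value there is a sheaf of type $(\E,D)$.
\end{Prop}

\begin{proof}
\emph{Step 1: the divisor.} Put $S=\Spec A$, a normal integral scheme. The scheme $\C_S$ is normal by Serre's criterion, since it is smooth over $S$ away from the nodes of the fibers, and has depth at least $2$ at these nodes. Its prime divisors contained in $\{t=0\}$ are the products $C_v\times_kH$, where $H$ is a prime divisor of $S$ contained in $\{t=0\}$. As $C$ is reduced, a rational function on $S$ has the same order along $C_v\times H$ as along $H$. Every $\chi^a$ is a unit where $t\ne0$.

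\'Etale locally at $N_e$, the scheme $\C_S$ is $\Spec A[x,y]/(xy-t)$. If $e_i=e$, then $Q_i$ is given there by $(x,y)=(\chi^{z_i},\chi^{1-z_i})$. For $e\in\E$, the equations $(x,y)=(\chi^{c_e},\chi^{1-c_e})$ define a section $P_e$ of $\C_S$ through $N_e$, by \eqref{eq:hyp} and because $A$ is henselian. Consider the Weil divisor
\[
Z=\sum_{e\in\E}P_e-\sum_{i=1}^dQ_i+\sum_{v\in V}C_v\times\dv(\chi^{f_v}).
\]

\emph{Step 2: $Z$ is Cartier.} Since $\C_S$ is proper over the local scheme $S$, it suffices to find an \'etale local equation at each closed point of $C$. At a smooth point of $C$ lying on $C_v$, the function $\chi^{f_v}$ is one.

Fix a node $N_e$. Let $(a_j,\epsilon_j)$ run over the pairs $(z_i,-1)$ with $e_i=e$, together with $(c_e,1)$ if $e\in\E$. These correspond to the sections in $Z$ through $N_e$, with their signs. We have $\sum_j\epsilon_j=n_e$ and $\chi^{a_j},\chi^{1-a_j}\in\m$. Put $u=1$ if $e\in\E$ and $u=\chi^{-c_e}$ otherwise, so that $u\in A^*$. Define
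\[
g^-=x^{m_e}\prod_j(x-\chi^{a_j})^{\epsilon_j},\qquad
g^+=u\,y^{-m_e}\prod_j\Big(\frac{\chi^{1-a_j}}{y}-1\Big)^{\epsilon_j}.
\]
We have $x=t/y$, and hence $x-\chi^a=\chi^a(\chi^{1-a}/y-1)$. (This identity is used in \cite[Section 3]{ACP} to compare two blowups.) Together with \eqref{eq:system}, it gives
\begin{equation}\label{eq:g}
g:=\chi^{f_{e^-}}g^-=\chi^{f_{e^+}}g^+.
\end{equation}
The function $g^-$ is a unit at the generic point of the branch $\{y=0\}$ of the closed fiber, and $g^+$ is a unit at the generic point of the branch $\{x=0\}$. Reducing modulo $\m$, we find their restrictions to these branches:
\begin{equation}\label{eq:branches}
g^-|_{\{y=0\}}=x^{m_e+n_e},\qquad g^+|_{\{x=0\}}=\lambda\,y^{-m_e}\quad\text{with }\lambda\in k^*.
\end{equation}

We claim that $\dv(g)=Z$ near $N_e$. Where $t\ne0$, the function $x$ is a unit and $x-\chi^{a_j}$ generates the ideal of the $j$-th section, so the claim holds there. A prime divisor $\{y=0\}\times H$ contains the branch $\{y=0\}$ of the closed fiber. So $g^-$ has order zero along it, and by \eqref{eq:g} the order of $g$ is that of $\chi^{f_{e^-}}$. In the same way, along $\{x=0\}\times H$ the order of $g$ is that of $\chi^{f_{e^+}}$. These are the coefficients of $Z$, and the claim follows.

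\emph{Step 3: the multidegree.} Fix $v\in V$. The divisor $Z-\dv(\chi^{f_v})$ has local equation $1$ at the smooth points of $C$ lying on $C_v$. At $N_e$ it has local equation $g^-$ if $e^-=v$, and $g^+$ if $e^+=v$. Pull it back to the normalization of $C_v$. By \eqref{eq:branches} and \eqref{eq:deg},
\[
\deg\cO(Z)|_{C_v}=\sum_{e^-=v}(m_e+n_e)-\sum_{e^+=v}m_e=D(v)-D^\dagger(v).
\]
Hence $\cL(d\sigma)\otimes\cO(Z)$ has multidegree $D$ on $C$.

\emph{Step 4: the sheaf.} The sections $P_e$ are disjoint, because they meet the closed fiber in distinct points. So their union $P$ is flat over $S$. Its ideal $\I_P$ is then flat over $S$, and restricts on each fiber to the ideal of a finite subscheme. Therefore
\[
\I=\cL(d\sigma)\otimes\cO(Z)\otimes\I_P
\]
is $S$-flat with torsion-free rank-$1$ fibers. Its closed fiber has type $(\E,D)$, so it is quasistable by Lemma \ref{lem:qs}. Where $t\ne0$ we have $\I=\cL(d\sigma-\sum Q_i)$. Thus $\I$ defines a morphism $S\to\Jb$ extending the Abel map.

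As $\Jb$ is of finite type, this extension is already defined on a connected \'etale neighborhood $T'\to T$ of $\xi$. Its two pullbacks to the reduced scheme $T'\times_TT'$ agree on the dense open set $\{t\ne0\}$, hence everywhere, since $\Jb$ is separated. So it descends to the image of $T'$, which is an open neighborhood of $\xi$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $\C\to B$ be a smoothing of a nodal curve, with a section $\sigma$ through the smooth locus, and with an invertible sheaf $\cL$ and a polarization $\mu$ of the same degree. Let $\N\in\C^d$ be a tuple of nodes, and let $\beta\colon T\to\widehat U_\cH\cong\Spec\widehat\cO_{\C^d,\N}$ be the toric blowup given by a subdivision compatible with the tropical Abel map. Then $\alpha^d_\cL\circ\beta\colon T\dashrightarrow\Jb$ is a morphism.
\end{Thm}

\begin{proof}
Let $\xi\in T$ be a closed point, and let $\Delta$ be its polytope, as in Section \ref{sec:toric}. By compatibility, $\atrop(\Delta^\circ)\subset\cP^\circ_{\E,D}$ for some quasistable $(\E,D)$. Apply Construction \ref{cons} to a point $w\in\Delta^\circ$. Lemma \ref{lem:affine} with $\Omega=\Delta^\circ$, together with \eqref{eq:orbit}, gives \eqref{eq:hyp}. By Proposition \ref{prop:lift}, the map is defined at $\xi$. Its domain of definition is open and contains all closed points of the Noetherian scheme $T$, so it is all of $T$.
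\end{proof}

\begin{Exa}
Let $\Gamma$ consist of two edges $e,e'$ from $v_0$ to $v_1$. Take $d=1$, $e_1=e$, $\mu=0$ and $D^\dagger=v_1$. Then $\atrop(z)=[v_0-p_{e',1-z}]$, so $(\E,D)=(\{e'\},v_0)$. We find $m_e=1$, $m_{e'}=0$ and $f_{v_1}=c_{e'}=1-z$. The section $P_{e'}$ is $(x,y)=(y_1,x_1)$, and
\[
Z=P_{e'}-Q_1+C_{v_1}\times\dv(y_1)
\]
has equation $x/(x-x_1)=y_1/(y_1-y)$ at $N_e$ and $x-y_1$ at $N_{e'}$. Thus, as $Q_1$ tends to one node, the limit sheaf fails to be invertible exactly at the other node.
\end{Exa}

\subsection{Degree-1 Abel maps}

\begin{Thm}\label{thm:one}
For every smoothing $\C\to B$, and for all $\sigma$, $\cL$ and $\mu$ as above, the map $\alpha^1_\cL\colon\C\to\Jb$ is a morphism.
\end{Thm}

\begin{proof}
At smooth points this is standard. By \cite[Theorem 32]{Es}, for each $v\in V$ there is a divisor $F_v$ on $\C$, supported on $C$, whose multidegree added to $D^\dagger-v$ is quasistable. So the map is defined at each smooth point $q$ of $C$ lying on $C_v$, with value
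\begin{equation}\label{eq:smooth}
\alpha^1_\cL(q)=\cL(\sigma+F_v)|_C\otimes\cO_C(-q).
\end{equation}

At a node $N_{e_1}$, apply Construction \ref{cons} to $w=1/2$, and write $z=z_1$. For $e\notin\Theta$, add up the equations \eqref{eq:system}, with signs, around the cycle in $\Theta\cup\{e\}$. This cycle contains $e_1$ at most once, so the coefficient of $z$ in $c_e$ is $0$ or $\pm1$. Now $c_e(1/2)=\gamma_e$ forces $c_e=0$ for $e\notin\E$, and $c_e\in\{z,1-z\}$ for $e\in\E$. Since $\chi^z=x_1$ and $\chi^{1-z}=y_1$ vanish at the node, Proposition \ref{prop:lift} applies with $T=\C$.
\end{proof}

For injectivity we follow the plan of \cite{AAP}, which is to reduce to the injectivity of the tropical Abel map \cite{BF}.

\begin{Thm}\label{thm:inj}
If $C$ has no separating node and $C\not\cong\mathbb P^1$, then $\alpha^1_\cL$ is injective. In this case every invertible sheaf in the special fiber of $\Jb$ lies on a closed subscheme of that fiber homeomorphic to $C$.
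\end{Thm}

\begin{proof}
The genus is positive, so $\alpha^1_\cL$ embeds the generic fiber. It remains to consider closed points $q\in C$. Put $\tau(q)=v$ if $q$ is a smooth point lying on $C_v$, and $\tau(q)=p_{e,1/2}$ if $q=N_e$. By the previous proof, $\alpha^1_\cL(q)$ has a type $(\E,D)$ with
\[
[D^\dagger-\tau(q)]=\Big[D-\sum_{e\in\E}p_{e,1/2}\Big].
\]
For smooth points we use here that the multidegree of $F_v$ is principal on $X$. A sheaf $I$ determines its type: $\E$ records the nodes where $I$ is not invertible, and $D(v)=\deg I_{\{v\}}+|\E_{\{v\}}|$.

Suppose that $\alpha^1_\cL(q)=\alpha^1_\cL(q')$ with $q\ne q'$. Then $\tau(q)-\tau(q')=\dv(\psi)$ for a rational function $\psi$ on $X$. If $\psi$ were not constant, at least two segments would leave the set where $\psi$ is maximal, because $\Gamma$ has no separating edge. The positive part of $\dv(\psi)$ would then have degree at least $2$. Hence $\tau(q)=\tau(q')$.

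So $q$ and $q'$ are smooth points on one component $C_v$. By \eqref{eq:smooth}, the Cartier divisor $q-q'$ is the divisor of a rational function on $C$. This function maps $C_v$ isomorphically onto $\mathbb P^1$, and it is constant on each connected component of $\overline{C\setminus C_v}$. Any such component therefore meets $C_v$ in a single node, which is separating. So there is none, and $C=C_v\cong\mathbb P^1$, a contradiction.

Finally, let $I$ be a quasistable invertible sheaf on $C$, and choose $\cL$ extending $I$. Then $\alpha^1_\cL(\sigma(0))=I$, and the proper injective map $\alpha^1_\cL|_C$ is a homeomorphism onto its closed image.
\end{proof}

\end{document}
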